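\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Differentiability and occupation times of Lipschitz functionals]{Pathwise differentiability and occupation times of Lipschitz non-anticipative functionals}
\author{Claude}
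\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Rademacher theorem for the functional It\^o calculus. Let $F$ be a non-anticipative functional which is Lipschitz for the uniform norm. Let $X$ solve a path-dependent stochastic equation which has either Lipschitz coefficients, or a uniformly elliptic diffusion coefficient of H\"older order $\beta>1/2$. Then $F$ has a pathwise vertical derivative almost everywhere along $X$, this derivative is the integrand of an It\^o formula for $F(X)$, and $F(X)$ has local times. If the horizontal increments of $F$ are $o(\sqrt h)$, then $F(X)$ is a Dirichlet process. The range of $\beta$ is exact: we construct a one-dimensional uniformly elliptic equation with $\beta=1/2$ and a Lipschitz functional of its solution which has no quadratic variation and is not a weak Dirichlet process.
\end{abstract}

\maketitle

\section{Introduction}

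The functional It\^o calculus of Dupire \cite{dupire} and Cont and Fourni\'e \cite{cont} decomposes a non-anticipative functional $F(X)$ of a semimartingale by means of one horizontal and two vertical derivatives. The functionals met in practice seldom have these derivatives. Running extrema, reflection maps, prices of path-dependent claims and value functionals of non-Markovian control problems are, as a rule, only Lipschitz for the uniform norm. This gap has motivated the viscosity theories of path-dependent PDEs, see e.g.\ \cite{EKTZ,zhou}, and several extensions of the calculus itself. Ohashi, Shamarova and Shamarov \cite{OSS} and Saporito \cite{saporito} trade the second vertical derivative for a local time. Bouchard, Loeper and Tan \cite{BLT} prove that $F(X)$ is a weak Dirichlet process when $F$ has a continuous vertical derivative and satisfies an additional condition on its dependence on the recent past; see \cite{BV} for processes with jumps. These results assume some form of first-order vertical regularity. For functions of the current value, much less is needed. Bouleau and Yor \cite{BY} and Lowther \cite{lowther} treat Lipschitz functions of any real semimartingale, and F\"ollmer, Protter and Shiryaev \cite{FPS} and F\"ollmer and Protter \cite{FP} treat Sobolev functions of Brownian motion. See also Ananova and Cont \cite{AC}.

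Le\~ao, Ohashi and Simas \cite{LOS} proposed a weak derivative of Wiener functionals, computed along random walks embedded in the Brownian motion $B$. In \cite{LOS2}, they represent the drift of a weakly differentiable process, in particular of a Dirichlet process, as a limit of horizontal increments and integrals against occupation times. This leaves the question of which functionals the theory covers. Their criteria \cite[Sections 4 and 5]{LOS2} require a vertical derivative that exists everywhere and has H\"older or $(p,q)$-variation regularity.

In this article we show that the Lipschitz property alone produces a first-order calculus, and we determine the H\"older regularity of the state equation which this requires. Suppose that
$$
|F_t(x)-F_t(y)|\le \sup_{s\le t}|x(s)-y(s)|,\qquad dX(t)=b(t)\,dt+\sigma_t(X)\,dB(t),
$$
where $F$ is continuous in time and $b,\sigma$ are bounded. Suppose also that either the coefficients are Lipschitz and possibly degenerate, or $\sigma$ is uniformly elliptic and $\beta$-H\"older with $\beta>1/2$. Theorem \ref{radTH} states that $F$ has a pathwise vertical derivative $\nabla F_t(X)$ along the range of $\sigma_t(X)$, almost surely for almost every $t$. Theorem \ref{itoTH} gives the It\^o formula
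\begin{equation}\label{introito}
F_t(X)=F_0(X)+\int_0^t\nabla F_s(X)\cdot\sigma_s(X)\,dB(s)+V(t),
\end{equation}
where $V$ has zero covariation with every continuous local martingale. If the horizontal increments of $F$ are $o(\sqrt h)$, then $V$ has zero energy along all partitions by stopping times (Theorem \ref{dirTH}). In particular, every functional of $B$ which is Lipschitz for Dupire's metric is a Dirichlet process, and the representation of \cite{LOS2} applies to it. Although $F(X)$ need not be a semimartingale, it has local times: Theorem \ref{loctimeTH} shows that, almost surely,
\begin{equation}\label{introocc}
\int_0^t f(F_s(X))\,|\sigma_s(X)^\top\nabla F_s(X)|^2\,ds=\int_\R f(y)\,\Lambda^y(t)\,dy
\end{equation}
for all Borel $f\ge0$. To our knowledge, these statements are new already for $X=B$. In the elliptic case, $\nabla F$ does not depend on $X$, so one integrand serves a family of mutually singular laws.

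In view of \cite{BY,lowther}, one might expect (\ref{introito}) to hold for every continuous martingale, at least in dimension one. This is false. Theorem \ref{counterTH} exhibits a scalar, uniformly elliptic, $\frac12$-H\"older coefficient $\sigma$ and a Lipschitz function $G$ on path space such that $G(X(\cdot\wedge t))$ has neither a quadratic variation nor a covariation with $X$. Thus the calculus holds for all uniformly elliptic $\beta$-H\"older equations if and only if $\beta>1/2$.

Let us describe the method and its sources. The Rademacher theorem on Wiener space of Enchev and Stroock \cite{ES} provides the derivative $D_sF_t(B)$ for almost every $s<t$, whereas (\ref{introito}) needs its value on the diagonal $s=t$. The derivative of a functional which is Lipschitz for the uniform norm is a finite measure. Hence the Clark--Ocone integrand \cite{nualart} is the projection of a process of bounded variation, and it has a limit on the diagonal. When $\sigma$ is only H\"older, this reasoning is not available, because $X$ need not have a Malliavin derivative and its law may be singular to its translates. We recover an approximate Clark--Ocone formula from an almost invariance of the law under small shifts. The proof of that invariance adapts the generalized coupling of Kulik and Scheutzow \cite{KS}. For (\ref{introocc}), we make $F_t(X)$ conditionally Gaussian by a change of measure. The conversion of a martingale error into a drift used there is borrowed from Eldan, Mikulincer and Zhai \cite{EMZ}. Occupation densities for other classes of Dirichlet processes were studied by Bouleau \cite{bouleau} and Bertoin \cite{bertoin2}. The counterexample sums Lipschitz approximations of the identity which are almost flat at small scales, a classical device in converses to Rademacher's theorem (see e.g.\ \cite{AM}). The new point is that such approximations can be read off the realized volatility.

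Section \ref{prelim} contains the assumptions and definitions. Section \ref{COsection} proves the approximate Clark--Ocone formula. Differentiability and the It\^o formula are treated in Section \ref{itosection}, local times in Section \ref{occsection}, and the critical exponent in Section \ref{countersection}.

\section{Preliminaries}\label{prelim}

We work on the time interval $[0,1]$. Let $\cC=C([0,1];\R^d)$, $\|x\|_t=\sup_{s\le t}|x(s)|$ and $\|x\|=\|x\|_1$. The value of a path is denoted by $x(t)$, and $x_t=x(\cdot\wedge t)$ is the stopped path. We write $\omega(x,h)$ for the modulus of continuity of $x$ and $\osc(x;I)$ for its oscillation on an interval $I$. A functional is \textit{non-anticipative} if $F_t(x)=F_t(x_t)$. Dupire's pseudometric is
$$
d_\infty\big((t,x),(s,y)\big)=|t-s|+\|x_t-y_s\|.
$$
We consider real-valued functionals, with the Lipschitz constant normalized to one.

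\medskip
\noindent\textbf{Assumption F1:} $|F_t(x)-F_t(y)|\le\|x-y\|_t$ for all $t,x,y$, and $t\mapsto F_t(x)$ is continuous for each $x\in\cC$.

\medskip
\noindent\textbf{Assumption F2:} $|F_{t+h}(x_t)-F_t(x_t)|\le\varpi(h)$ for all $t,h,x$, where $\varpi$ is finite, nondecreasing and $\varpi(h)=o(\sqrt h)$ as $h\downarrow0$.

\begin{example}
Every $d_\infty$-Lipschitz functional satisfies F1 and F2 up to a constant factor. This includes $F_t(x)=G(x_t)$ for any Lipschitz $G:\cC\to\R$, for instance a Lipschitz function of the current value and the running extrema, or the distance from $x_t$ to an arbitrary set of paths. The price functional $\E G(x_t+B-B_t)$ and the delay functional $x((t-\frac12)^+)$ satisfy F1, but not F2 in general.
\end{example}

Let $(\Omega,\cF,(\cF_t),\PP)$ be any stochastic basis satisfying the usual conditions, with a $d$-dimensional Brownian motion $B$. We write $\E_s=\E[\,\cdot\,|\cF_s]$. The state is a continuous adapted process satisfying
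\begin{equation}\label{sde}
X(t)=x_0+\int_0^tb(s)\,ds+\int_0^t\sigma_s(X)\,dB(s),
\end{equation}
where $b$ is a bounded progressive process and $\sigma$ is a bounded non-anticipative functional with values in $\R^{d\times d}$. We impose one of the following conditions.

\medskip
\noindent\textbf{Assumption S1:} $\sigma$ is $\beta$-H\"older for $d_\infty$ with $\frac12<\beta\le1$, and $\sigma^{-1}$ exists and is bounded.

\medskip
\noindent\textbf{Assumption S2:} $b(t)=b_t(X)$, and the functionals $b,\sigma$ are bounded and Lipschitz for $d_\infty$. In this case we set $\beta=1$.

\medskip
We abbreviate $\sigma(t)=\sigma_t(X)$ and $Y(t)=F_t(X)$. Under F1, $Y$ is continuous and $\|Y\|$ has moments of all orders. Constants $C$ may change from line to line and, unless stated otherwise, depend only on $d$ and on the data in the assumptions. By the Burkholder--Davis--Gundy inequality, for $q\in\{2,4\}$,
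\begin{align}
\E_s\sup_{s\le u\le s+h}|\sigma(u)-\sigma(s)|^q&\le Ch^{q\beta/2},\label{freeze1}\\
\E_s\sup_{s\le u\le s+h}\big|X(u)-X(s)-\sigma(s)(B(u)-B(s))\big|^q&\le Ch^{q(1+\beta)/2}.\label{freeze2}
\end{align}

A Rademacher theorem cannot be formulated with jump perturbations. Indeed, the functional $\sup_{s\le t}|\Delta x(s)|$ is $d_\infty$-Lipschitz on c\`adl\`ag paths, and it has no Dupire derivative at any continuous path. We therefore use continuous perturbations on the parabolic scale. For $\eta\in\cC$ with $\eta(0)=0$ and $r>0$, put
$$
(x\oplus^r_t\eta)(u)=x(u\wedge t)+r\,\eta\Big(\frac{(u-t)^+}{r^2}\wedge1\Big).
$$

\begin{definition}\label{derdef}
Let $E$ be a subspace of $\R^d$ and $t<1$. We say that $F$ is \textbf{vertically differentiable} at $(t,x)$ along $E$ if there exists $p\in E$ such that
$$
\lim_{r\downarrow0}\int_0^1\Big|\frac{F_{t+r^2\theta}(x\oplus^r_t\eta)-F_{t+r^2\theta}(x_t)}{r}-p\cdot\eta(\theta)\Big|^2d\theta=0
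$$
for every continuous $\eta:[0,1]\to E$ with $\eta(0)=0$. The vector $p$ is unique and is denoted by $\nabla F_t(x)$.
\end{definition}

No probability measure enters this definition. The average in $\theta$ accommodates functionals with little regularity in time. Under F2 the convergence is uniform in $\theta$, by (\ref{equi}) below.

Processes are extended as constants after time $1$. The covariation $[U,N]$ of two continuous processes is the limit of $h^{-1}\int_0^\cdot(U(s+h)-U(s))(N(s+h)-N(s))\,ds$ as $h\downarrow0$, uniformly in probability. For semimartingales it is the usual bracket; see \cite{GR}.

\begin{definition}
A continuous adapted process $V$ is \textbf{orthogonal} if $[V,N]=0$ for every continuous local martingale $N$. It has \textbf{zero energy} if
$$
\lim_{n\to\infty}\E\sum_i\big(V(\tau^n_{i+1})-V(\tau^n_i)\big)^2=0
$$
for every sequence of partitions of $[0,1]$ by stopping times whose mesh tends to zero in probability. The sum of a continuous local martingale and an orthogonal process is a \textbf{weak Dirichlet process} \cite{GR}. The sum of a continuous square-integrable martingale and a zero energy process is a \textbf{Dirichlet process} in the sense of Bertoin \cite{bertoin}.
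\end{definition}

\begin{remark}\label{nodrift}
Under S1, Girsanov's theorem removes $b$ by passing to an equivalent measure $\QQ$ with $d\PP/d\QQ\in L^2(\QQ)$. The process $V$ in (\ref{introito}) then changes by a process with bounded derivative, and continuous local martingales change by continuous processes of finite variation. So the conclusions of the theorems in Sections \ref{itosection} and \ref{occsection} pass from $\QQ$ to $\PP$. In all proofs and auxiliary statements, \textit{we take $b=0$ under S1}.
\end{remark}

Throughout Sections \ref{COsection}--\ref{occsection}, Assumption F1 and one of S1, S2 are in force.

\section{Lipschitz functionals and the Clark--Ocone formula}\label{COsection}

\subsection{Small shifts of the state}
By a \textit{ramp on} $[s,s+\ell]$ we mean a path $\eta(u)=v\min\{1,(u-s)^+/\ell\}$ with $|v|\le1$. The trivial bound for the left-hand side of (\ref{shift}) is $2r$, and the point is to gain a power of $r$.

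\begin{lemma}\label{shiftlemma}
Assume S1 and let $\gamma_0=(2\beta-1)/4$. Let $\eta$ be a ramp on $[s,s+\ell]\subset[0,1]$, let $0<r\le1$, and let $\Phi:\cC\to[-r,r]$ be $2$-Lipschitz. Then
\begin{equation}\label{shift}
\big|\E_s\Phi(X+r\eta)-\E_s\Phi(X)\big|\le Cr\big(r\ell^{-1/2}+r^{\gamma_0}\big)\quad a.s.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r$ is small. By inf-convolution of the entries of $\sigma$, choose a bounded $d_\infty$-Lipschitz functional $\bar\sigma$ with $|\bar\sigma-\sigma|\le r^\beta$. Then $|\bar\sigma^{-1}|\le C$. The Lipschitz constant of $\bar\sigma$ will not enter the estimates. Let $\Psi(x)$ be the expectation of $\Phi$ for the unique solution of $dZ=\bar\sigma_u(Z)\,dB$ on $[s,1]$ which equals $x$ on $[0,s]$. Put $U=X+r\eta$. Since the zero ramp is allowed, it suffices to bound $|\E_s\Phi(U)-\Psi(X)|$ by the right-hand side of (\ref{shift}).

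Let $Z=X$ on $[0,s]$ and
$$
dZ=\bar\sigma_u(Z)\,dB+D(u)\,du,\qquad D=r\dot\eta+r^{-1}(U-Z)\one_{[s,\tau]},
$$
where $\tau$ is the first time at which $|U-Z|=r^{1+\gamma_0}$, and $\tau=1$ if there is none. This is a Lipschitz equation both before and after $\tau$. On $[s,\tau]$ we have $\|X-Z\|_u\le2r$, so $\xi=U-Z$ satisfies
$$
d\xi=e\,dB-r^{-1}\xi\,du,\qquad |e|=|\sigma_u(X)-\bar\sigma_u(Z)|\le Cr^\beta.
$$
For an integer $m\ge1$, the drift of $|\xi|^{2m}$ on $[s,\tau]$ is at most
\begin{equation}\label{oudrift}
-2mr^{-1}|\xi|^{2m}+C_mr^{2\beta}|\xi|^{2m-2}\le C'_m\,r^{m(1+2\beta)-1}.
\end{equation}
As $1+2\beta=2+4\gamma_0$, optional stopping gives $\PP(\tau<1|\cF_s)\le C'_mr^{2m\gamma_0-1}$. We fix $m$ with $2m\gamma_0-1\ge\gamma_0$ and obtain
$$
|\E_s\Phi(U)-\E_s\Phi(Z)|\le2r^{1+\gamma_0}+2r\,\PP(\tau<1|\cF_s)\le Cr^{1+\gamma_0}.
$$
The left-hand side of (\ref{oudrift}) with $m=1$ yields $\E_s\int_s^\tau|\xi|^2du\le Cr^{1+2\beta}$. Hence
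$$
\E_s\int_s^1|D|^2du\le C\big(r^2\ell^{-1}+r^{4\gamma_0}\big).
$$
The drift $D$ is bounded. Let $\QQ$ be the Girsanov measure which removes it and agrees with $\PP$ on $\cF_s$. Then $\E^\QQ_s\Phi(Z)=\Psi(X)$ and $\E_s\log(d\PP/d\QQ)\le C\E_s\int_s^1|D|^2du$. Pinsker's inequality gives $|\E_s\Phi(Z)-\Psi(X)|\le Cr(r\ell^{-1/2}+r^{2\gamma_0})$, which completes the proof.
\end{proof}

\subsection{The kernel of a Lipschitz functional}

\begin{proposition}\label{COprop}
There exist $\gamma>0$ and a jointly measurable $\R^d$-valued random field $g(s,t)$, $0\le s<t\le1$, such that the following holds for almost every $t$.

\noindent (i) The process $g(\cdot,t)$ is $\cF_{t-}$-measurable and right-continuous. Its uniform norm and its total variation are at most $1$.

\noindent (ii) With $P(u,t)=\E_ug(u,t)$, the remainder
$$
R(s,t)=Y(t)-\E_sY(t)-\int_s^tP(u,t)\cdot\sigma(u)\,dB(u)
$$
satisfies $\E R(s,t)^2\le C(t-s)^{1+\gamma}$ for every $s<t$.
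\end{proposition}

\begin{proof}
\textit{Step 1: smooth approximations.} Fix $t$ and $n$, and let $t_j=jt/n$. Evaluate $F_t$ on the polygon through the points $(t_j,z_j)$, and mollify in $(z_0,\dots,z_n)$ with a kernel supported in $\{\max_j|z_j|\le1/n\}$. The resulting smooth function $f$ is $1$-Lipschitz for the norm $\max_j|z_j|$, so $\sum_j|\nabla_jf|\le1$. With $f$ and $\nabla_jf$ evaluated at $(x(t_0),\dots,x(t_n))$, put
$$
G(x)=f,\qquad\mu_x=\sum_j\nabla_jf\,\delta_{t_j},\qquad g_u(x)=\mu_x((u,t]).
$$
Then $|G(x)-F_t(x)|\le\omega(x,1/n)+1/n$, and the vector measure $\mu_x$ has total mass $|\mu_x|([0,t])\le1$.

\textit{Step 2: the case S1.} Put $g^n(u,t)=g_u(X)$ and $P^n(u)=\E_ug^n(u,t)$. Fix $s<t$ and let $h=t-s$. Let $\hat X=X$ on $[0,s]$, and $\hat X(u)=X(s)+\sigma(s)(B(u)-B(s))$ for $u\ge s$. The Clark--Ocone formula, applied conditionally on $\cF_s$, gives
\begin{equation}\label{frozenCO}
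G(\hat X)-\E_sG(\hat X)=\int_s^t\hat P(u)\cdot\sigma(s)\,dB(u),\qquad\hat P(u)=\E_ug_u(\hat X).
\end{equation}
We claim that, with $C$ and $\gamma\in(0,\beta]$ independent of $n,s,t$,
\begin{equation}\label{claimP}
\E\int_s^t|P^n(u)-\hat P(u)|\,du\le Ch^{1+\gamma}.
\end{equation}
Let $0<\ell\le h$ and $u\in[s,t-\ell]$, and let $\eta$ be the ramp on $[u,u+\ell]$ in a coordinate direction $v$. The directional derivative of $G$ is $\partial_\eta G(x)=\int\eta\cdot d\mu_x$. Therefore
\begin{equation}\label{ramperr}
|\partial_\eta G(x)-v\cdot g_u(x)|\le|\mu_x|((u,u+\ell]),
\end{equation}
and the integral of the right-hand side in $u$ is at most $\ell$. Consider the difference quotients
$$
q(r)=r^{-1}\E_u[G(X+r\eta)-G(X)].
$$
The function $\Phi=G(\cdot+r\eta)-G$ is $2$-Lipschitz and bounded by $r$, and
$$
2r\big(q(2r)-q(r)\big)=\E_u\Phi(X+r\eta)-\E_u\Phi(X).
$$
We apply Lemma \ref{shiftlemma} at the scales $r/2,r/4,\dots$ and sum. Since $q(2^{-j}r)\to\E_u\partial_\eta G(X)$, we get
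\begin{equation}\label{telescope}
|q(r)-\E_u\partial_\eta G(X)|\le C\big(r\ell^{-1/2}+r^{\gamma_0}\big).
\end{equation}
Given $\cF_u$, the future of $\hat X$ is a nondegenerate Brownian motion. By the Cameron--Martin theorem, (\ref{shift}) at time $u$ holds for $\hat X$ as well. Hence (\ref{telescope}) holds for $\hat X$ and its quotients $\hat q$. Moreover, (\ref{freeze2}) gives
$$
\E|q(r)-\hat q(r)|\le2r^{-1}\E\|X-\hat X\|_t\le Ch^{(1+\beta)/2}r^{-1}.
$$
Together with (\ref{ramperr}) and the trivial bound on $[t-\ell,t]$, this shows that the left-hand side of (\ref{claimP}) is at most
$$
C\ell+Ch\big(r\ell^{-1/2}+r^{\gamma_0}+h^{(1+\beta)/2}r^{-1}\big).
$$
The choice $\ell=h^{1+\beta/4}$, $r=h^{1/2+\beta/4}$ proves (\ref{claimP}) with $\gamma=\min\{\beta/8,\gamma_0/2\}$. Since $|P^n|,|\hat P|\le1$, it follows from (\ref{frozenCO}), (\ref{claimP}), (\ref{freeze1}) and (\ref{freeze2}) that
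$$
\E\Big|G(X)-\E_sG(X)-\int_s^tP^n(u)\cdot\sigma(u)\,dB(u)\Big|^2\le Ch^{1+\gamma}.
$$

\textit{Step 3: the case S2.} Let $X^n=x_0+\int b^n\,du+\int\sigma^n\,dB$ be the Euler scheme on the nodes $t_j$. Here, on $[t_j,t_{j+1})$, the coefficients $b^n,\sigma^n$ are the smooth functions of $(X^n(t_0),\dots,X^n(t_j))$ obtained from $b_{t_j},\sigma_{t_j}$ as in Step 1. Gronwall's lemma gives $\E\|X^n-X\|_t^2\to0$ and $\E\int_0^t|\sigma^n-\sigma|^2du\to0$. For $u\le w\le t$, the Malliavin derivative satisfies
$$
D_uX^n(w)=\sigma^n(u)+\int_u^wD_ub^n(v)\,dv+\int_u^wD_u\sigma^n(v)\,dB(v),
$$
and $|D_ub^n(v)|+|D_u\sigma^n(v)|\le C\sup_{u\le w\le v}|D_uX^n(w)|$. Another application of Gronwall's lemma yields
$$
\E\sup_{u\le w\le t}|D_uX^n(w)-\sigma^n(u)|^2\le C(t-u).
$$
Put $g^n(u,t)=g_u(X^n)$. By the chain rule, $\E|D_uG(X^n)-\sigma^n(u)^\top g^n(u,t)|^2\le C(t-u)$ for almost every $u$. The Clark--Ocone formula now gives
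$$
\E\Big|G(X^n)-\E_sG(X^n)-\int_s^t\E_ug^n(u,t)\cdot\sigma^n(u)\,dB(u)\Big|^2\le C(t-s)^2.
$$

\textit{Step 4: passage to the limit.} In both cases $g^n$ is jointly measurable and satisfies (i). The remainder $R^n$, defined as in (ii) with $g^n$ in place of $g$, satisfies $\limsup_n\E R^n(s,t)^2\le C(t-s)^{1+\gamma}$ for all $s<t$. By weak compactness and Mazur's lemma, there are convex combinations of $g^n,g^{n+1},\dots$ which converge to some $g$ in $L^2(\Omega\times\{s<t\})$ and almost everywhere. By Helly's theorem, $g$ has a right-continuous representative satisfying (i) for almost every $t$. For fixed $s<t$, the remainder is a continuous affine function of $g(\cdot,t)\in L^2(\Omega\times(0,t))$ with values in $L^2(\Omega)$. Hence (ii) holds.
\end{proof}

We take for $P(\cdot,t)$ the optional projection of $g(\cdot,t)$. It is c\`adl\`ag and can be chosen jointly measurable. By (i), the limit $g(t-,t)$ exists and is $\cF_{t-}$-measurable. So there is a predictable process $p$, with $|p|\le1$, such that $p(t)=g(t-,t)$ a.s.\ for almost every $t$. We set
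$$
H(t)=\sigma(t)^\top p(t),\qquad m_\delta(t)=\sup_{(t-\delta)^+\le u<t}|P(u,t)-p(t)|.
$$
For $u\ge t-\delta$ we have
$$
|P(u,t)-p(t)|\le|\E_up(t)-p(t)|+\E_u\sup_{(t-\delta)^+\le w<t}|g(w,t)-p(t)|.
$$
Martingale convergence, Doob's inequality and monotonicity in $\delta$ then give
\begin{equation}\label{diag}
\lim_{\delta\downarrow0}m_\delta(t)=0\quad\text{a.s., for almost every }t.
\end{equation}

\section{Pathwise differentiability and the It\^o formula}\label{itosection}

\subsection{A Rademacher theorem}
In (\ref{diag}) the terminal time is fixed. We first convert it into a statement with fixed initial time. Put
$$
\Delta(s,t)=Y(t)-\E_sY(t)-H(s)\cdot(B(t)-B(s)).
$$

\begin{lemma}\label{forward}
We have $h^{-1}\int_0^{1-h}\E\Delta(s,s+h)^2\,ds\to0$ as $h\downarrow0$. Moreover, for almost every $s$,
$$
h^{-2}\,\E_s\int_s^{s+h}\Delta(s,t)^2\,dt\to0\quad\text{a.s., as $h\downarrow0$ through the rationals.}
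$$
\end{lemma}

\begin{proof}
We have $\Delta(s,t)=R(s,t)+\int_s^t(\sigma(u)^\top P(u,t)-H(s))\cdot dB(u)$. Hence, for almost every $t$ and $0<t-s\le h$,
\begin{equation}\label{Deltabound}
\E_s\Delta(s,t)^2\le2\E_sR(s,t)^2+Ch\,\E_s\big[m_h(t)^2+|p(t)-p(s)|^2\big]+Ch^{1+\beta}.
\end{equation}
The first assertion follows from Proposition \ref{COprop}, (\ref{diag}) and the continuity of translations in $L^2$.

For the second, it suffices by monotonicity to take $h=2^{-j}$. The series $\sum_j4^j\,\E_s\int_s^{s+2^{-j}}R(s,t)^2dt$ has finite expectation, so its terms tend to zero a.s. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $s$ and every rational $\delta>0$,
$$
\limsup_{h\downarrow0}\frac1h\int_s^{s+h}\big[m_h(t)^2+|p(t)-p(s)|^2\big]dt\le m_\delta(s)^2\quad a.s.
$$
By (\ref{diag}), these bounded averages tend to zero a.s. So do their conditional expectations, by dominated convergence. We conclude from (\ref{Deltabound}).
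\end{proof}

\begin{theorem}\label{radTH}
Assume F1 and either S1 or S2. For almost every $t$, almost surely, $F$ is vertically differentiable at $(t,X)$ along the range of $\sigma_t(X)$. The derivative $\nabla F_t(X)$ is the orthogonal projection of $p(t)$ onto this range. In particular, $H(t)=\sigma_t(X)^\top\nabla F_t(X)$.
\end{theorem}

\begin{proof}
Fix $s<1$ for which the second assertion of Lemma \ref{forward} holds. For small $r$, define the $\cF_s$-measurable random function
\begin{equation}\label{Gamma}
\Gamma_r(\theta,\eta)=\frac{F_{s+r^2\theta}(X\oplus^r_s\eta)-F_{s+r^2\theta}(X_s)}{r}-p(s)\cdot\eta(\theta).
\end{equation}
It is $2$-Lipschitz in $\eta$, and $\Gamma_r(\theta,0)=0$. Let
$$
B^r(\theta)=\frac{B(s+r^2\theta)-B(s)}r,\qquad X^r(\theta)=\frac{X(s+r^2\theta)-X(s)}r.
$$
Since $F_{s+r^2\theta}(X\oplus^r_sX^r)=Y(s+r^2\theta)$, there is an $\cF_s$-measurable $c_r(\theta)$ such that
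$$
\big|\Gamma_r(\theta,\sigma(s)B^r)-c_r(\theta)\big|\le r^{-1}|\Delta(s,s+r^2\theta)|+\|X^r-\sigma(s)B^r\|.
$$
The process $B^r$ is independent of $\cF_s$, and its law is the Wiener measure $\mathbb W$. Let $\bar c_r(\theta)$ and $v_r(\theta)$ be the mean and the variance of $w\mapsto\Gamma_r(\theta,\sigma(s)w)$ under $\mathbb W$. By (\ref{freeze2}),
$$
\int_0^1v_r(\theta)\,d\theta\le2r^{-4}\,\E_s\int_s^{s+r^2}\Delta(s,t)^2dt+Cr^{2\beta}.
$$
The right-hand side tends to zero a.s.\ along rational $r$, and the left-hand side is continuous in $r>0$. Hence $\int_0^1v_r\,d\theta\to0$ a.s.\ as $r\downarrow0$.

The rest of the argument is deterministic. A continuous $\eta$ with values in the range of $\sigma(s)$ and $\eta(0)=0$ is of the form $\sigma(s)w_0$ with $w_0\in\cC$, $w_0(0)=0$. The ball $O$ of radius $\varepsilon$ around $w_0$ has positive Wiener measure. Averaging over $O$ and using the Lipschitz property, we find
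$$
|\Gamma_r(\theta,\eta)-\bar c_r(\theta)|\le C\varepsilon+\big(v_r(\theta)/\mathbb W(O)\big)^{1/2}.
$$
Letting $r\downarrow0$ and then $\varepsilon\downarrow0$, we see that $\Gamma_r(\cdot,\eta)-\bar c_r\to0$ in $L^2[0,1]$. The case $\eta=0$ gives $\bar c_r\to0$. Therefore $\Gamma_r(\cdot,\eta)\to0$ in $L^2[0,1]$ for every such $\eta$.
\end{proof}

\subsection{The drift component}

\begin{theorem}\label{itoTH}
Assume F1 and either S1 or S2. Then $F(X)$ is a weak Dirichlet process. More precisely, the process $V$ defined by
\begin{equation}\label{ito}
F_t(X)=F_0(X)+\int_0^t\nabla F_s(X)\cdot\sigma_s(X)\,dB(s)+V(t);\quad0\le t\le1,
\end{equation}
is orthogonal.
\end{theorem}

\begin{proof}
Let $N$ be a continuous local martingale. In the integral defining $[V,N]$, the times $s>1-h$ are negligible by continuity. For $s\le1-h$, write $V(s+h)-V(s)=A_h(s)+A'_h(s)$, where
$$
A_h(s)=\E_s[Y(s+h)-Y(s)],\qquad A'_h(s)=\Delta(s,s+h)-\int_s^{s+h}(H(u)-H(s))\cdot dB(u).
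$$
Set $A_h=A'_h=0$ outside $[0,1-h]$. Lemma \ref{forward} and the continuity of translations give $h^{-1}\E\int A'_h(s)^2ds\to0$. Since $h^{-1}\int_0^1(N(s+h)-N(s))^2ds$ is bounded in probability, the contribution of $A'_h$ vanishes by the Cauchy--Schwarz inequality.

For the optional version of $A_h$, Doob's inequality gives $\sup_s|A_h(s)|\le\sup_s\E_s\omega(Y,h)\to0$ in $L^2$. By the stochastic Fubini theorem, the contribution of $A_h$ up to time $t$ equals
$$
\int_0^t\Big(\frac1h\int_{u-h}^uA_h(s)\,ds\Big)dN(u)+\frac1h\int_{t-h}^tA_h(s)\big(N(s+h)-N(t)\big)ds.
$$
Both terms tend to zero uniformly in probability.
\end{proof}

A continuous semimartingale which is orthogonal has finite variation. This gives the following representation, which identifies hedging strategies for Lipschitz price and value functionals.

\begin{corollary}
Under the assumptions of Theorem \ref{itoTH}, if $F(X)$ is a semimartingale, then its local martingale part is $\int_0^\cdot\nabla F_s(X)\cdot\sigma_s(X)\,dB(s)$.
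\end{corollary}

\begin{theorem}\label{dirTH}
Assume F1, F2 and either S1 or S2. Then the process $V$ in (\ref{ito}) has zero energy. Hence $F(X)$ is a Dirichlet process, with quadratic variation $\int_0^\cdot|\sigma_s(X)^\top\nabla F_s(X)|^2ds$.
\end{theorem}

\begin{proof}
For integers $j\ge-1$, put $\Phi_j(s)=4^j\,\E_s\osc(V;[s,s+2^{-j}])^4$. By F1, F2 and the Burkholder--Davis--Gundy inequality, $\Phi_j\le C$. We first show that
\begin{equation}\label{Phi0}
\lim_{j\to\infty}\Phi_j(s)=0\quad\text{a.s., for almost every }s.
\end{equation}
Under F2, the function (\ref{Gamma}) satisfies
\begin{equation}\label{equi}
|\Gamma_r(\theta,\eta)-\Gamma_r(\theta',\eta)|\le2\omega(\eta,|\theta-\theta'|)+2\varpi(r^2)/r.
\end{equation}
So the convergence proved in Theorem \ref{radTH} is uniform in $\theta$. Since $|\Gamma_r(\theta,\eta)|\le2\|\eta\|$, it follows that $\int\sup_\theta|\Gamma_r(\theta,\sigma(s)w)|^4\,\mathbb W(dw)\to0$ a.s. Now
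\begin{align*}
\frac{|V(s+r^2\theta)-V(s)|}r\le{}&|\Gamma_r(\theta,\sigma(s)B^r)|+\|X^r-\sigma(s)B^r\|+\frac{\varpi(r^2)}r\\
&+\frac1r\Big|\int_s^{s+r^2\theta}(H(u)-H(s))\cdot dB(u)\Big|.
\end{align*}
Take $r^2=2^{-j}$, the supremum in $\theta$, and conditional fourth moments. The first three terms tend to zero by the above, (\ref{freeze2}) and F2. The last one is bounded by $C\E_s[r^{-2}\int_s^{s+r^2}|H(u)-H(s)|^4du]$. For almost every $s$, this tends to zero a.s.\ by Lebesgue's differentiation theorem and dominated convergence. This proves (\ref{Phi0}).

Let $(\tau_i)$ be a partition of $[0,1]$ by stopping times. For $s\in(\tau_i,\tau_{i+1}]$, let $j(s)$ be the integer $j$ such that $2^{-j-2}<s-\tau_i\le2^{-j-1}$. It is $\cF_s$-measurable. Let $\mathcal I_i$ be the set of integers $j$ with $2^{-j-1}\le\tau_{i+1}-\tau_i$. The intervals $[\tau_i+2^{-j-1},\tau_i+2^{-j}]$, $j\in\mathcal I_i$, cover $(\tau_i,\tau_{i+1}]$. Let $o_{ij}$ be the oscillation of $V$ on the $j$-th of them. By H\"older's inequality,
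$$
|V(\tau_{i+1})-V(\tau_i)|\le\sum_{j\in\mathcal I_i}o_{ij}\le C(\tau_{i+1}-\tau_i)^{1/4}\Big(\sum_{j\in\mathcal I_i}2^jo_{ij}^4\Big)^{1/4}.
$$
For $j\in\mathcal I_i$, the set of $s\in(\tau_i,\tau_{i+1}]$ with $j(s)=j$ has length $2^{-j-2}$, and $o_{ij}\le\osc(V;[s,s+2^{-j}])$ for each such $s$. The Cauchy--Schwarz inequality in $i$ therefore gives
$$
\E\Big(\sum_i(V(\tau_{i+1})-V(\tau_i))^2\Big)^2\le C\,\E\int_0^14^{j(s)}\osc(V;[s,s+2^{-j(s)}])^4ds=C\,\E\int_0^1\Phi_{j(s)}(s)\,ds.
$$
When the mesh tends to zero in probability, $\inf_sj(s)\to\infty$ in probability, and the right-hand side tends to zero by (\ref{Phi0}). The sums of squares thus tend to zero in $L^2$, which is also what the change of measure in Remark \ref{nodrift} requires.
\end{proof}

\begin{remark}
Let $d=1$ and $X=B$, with the Brownian filtration. Dirichlet processes in the sense of Bertoin are weakly differentiable in the sense of \cite{LOS}, and their drifts are given by the occupation time formula of \cite{LOS2}; see \cite[Theorem 4.2]{LOS} and \cite[Proposition 3.1]{LOS2}. By Theorem \ref{dirTH}, this applies to every $F$ satisfying F1 and F2, and the weak derivative is the pathwise derivative $\nabla F(B)$. We do not claim that the horizontal term and the occupation time term in that formula converge separately.
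\end{remark}

\section{Lipschitz functionals and occupation times}\label{occsection}

In this section we prove (\ref{introocc}). Tanaka's formula is not available for $Y$, and Assumption F2 is not needed. The main step shows that, where the derivative does not vanish, $Y(t)$ is conditionally Gaussian under an equivalent measure.

\begin{lemma}\label{gauss}
For almost every $t$ and every $\varepsilon>0$, the event $\{|H(t)|>\varepsilon\}$ is covered, up to a null set, by countably many events $A$ with the following property. There exist a probability $\QQ$ equivalent to $\PP$ and a random variable $\tilde Y$, equal to $Y(t)$ on $A$, such that for every $s<t$ the $\QQ$-conditional law of $\tilde Y$ given $\cF_s$ is Gaussian with variance at least $\varepsilon^2(t-s)$.
\end{lemma}

\begin{proof}
Fix $t$ for which Proposition \ref{COprop} and (\ref{diag}) hold, and drop it from the notation $P,g$. Constants may depend on $\varepsilon$. Put $Z(s)=\sigma(s)^\top P(s)$, so that $Z(s)\to H(t)$ as $s\uparrow t$. By Proposition \ref{COprop}, the martingale
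$$
N(s)=\E_sY(t)-\E_0Y(t)-\int_0^sZ\cdot dB
$$
satisfies $\E(N(t)-N(s))^2\le C(t-s)^{1+\gamma}$. So it has no jump at $t$, and $\E\int_{(0,t)}(t-s)^{-1}d[N,N](s)<\infty$.

\textit{Step 1: an adapted forecast of the remaining variance.} Let $a=|Z|^2\vee\varepsilon^2$, and let $K$ be a constant upper bound for $a$. With $\kappa=\varepsilon^2/(2K)$, define $\bar a$ and $v$ by
$$
(t-s)\bar a'(s)=\kappa(a(s)-\bar a(s)),\qquad\bar a(0)=a(0),\qquad v(s)=(t-s)\bar a(s).
$$
Then $\varepsilon^2\le\bar a\le K$ and $-v'=\bar a-\kappa(a-\bar a)\ge\varepsilon^2/2$. We claim that
\begin{equation}\label{sqfn}
\E\int_0^t\frac{|a(s)-\bar a(s)|^2}{t-s}\,ds<\infty.
\end{equation}
For $s_1\le s_2<t$ we have $\E[P(s_1)\cdot(P(s_2)-P(s_1))]=\E[P(s_1)\cdot(g(s_2)-g(s_1))]$, whence
$$
\E|P(s_2)-P(s_1)|^2\le\E|P(s_2)|^2-\E|P(s_1)|^2+2\E|g(s_2)-g(s_1)|.
$$
Use the logarithmic time $s(y)=t(1-e^{-y^+})$, $y\in\R$. Since $|P|\le1$ and $g$ has variation at most $1$, integration of the last inequality gives
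$$
\int_0^\infty\E|P(s(y))-P(s(y-z))|^2dy\le3z,\qquad z>0.
$$
By (\ref{freeze1}), the same integral for $\sigma$ is at most $C(1+z)$. Hence the same integral for $a$ is at most $C(1+z)$ too. Now $\bar a(s(y))=\int_0^\infty\kappa e^{-\kappa z}a(s(y-z))\,dz$ and $dy=ds/(t-s)$, so (\ref{sqfn}) follows from Jensen's inequality.

Let $\tilde Z=\sqrt{-v'}\,Z/|Z|$, where $Z/|Z|$ means a fixed unit vector if $Z=0$. On $\{|H(t)|>\varepsilon\}$ we have $a(s)=|Z(s)|^2$ for $s$ near $t$, and then $|Z-\tilde Z|\le C|a-\bar a|$. By (\ref{sqfn}), almost surely on this event,
\begin{equation}\label{sqfn2}
\int_0^t\frac{|Z(s)-\tilde Z(s)|^2}{t-s}\,ds<\infty.
\end{equation}

\textit{Step 2: conversion of the error into a drift.} Let $\tau_n$ be the first time at which the running integral in (\ref{sqfn2}) reaches $n$, with $\tau_n=\infty$ if it stays below $n$. Put
$$
N_n=N+\int_0^{\cdot\wedge\tau_n}(Z-\tilde Z)\cdot dB,\qquad u(s)=\int_0^s\frac{dN_n(w)}{t-w}.
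$$
Then $\E\int_0^tu^2ds=\E\int_{(0,t)}(t-w)^{-1}d[N_n,N_n](w)<\infty$, and $(t-s)u(s)\to0$ in $L^2$ as $s\uparrow t$. Integration by parts gives $N_n(s)=(t-s)u(s)+\int_0^su\,dw$. Hence $N_n(t)=\int_0^tu\,ds$.

For an integer $m$, let $u_m(s)=u(s)\one\{\int_0^su^2dw<m\}$, and set
$$
\tilde B=B+\int_0^{\cdot\wedge t}\frac{\tilde Z}{|\tilde Z|^2}u_m\,ds,\qquad W(s)=\E_0Y(t)+\int_0^s\tilde Z\cdot d\tilde B,\qquad\tilde Y=W(t).
$$
We have $\tilde Y=Y(t)$ on $A=\{\tau_n=\infty,\ \int_0^tu^2ds<m\}$. As $n$ and $m$ vary, these events cover $\{|H(t)|>\varepsilon\}$ up to a null set. By Novikov's criterion, $\tilde B$ is a Brownian motion under an equivalent measure $\QQ$. Since $d[W,W]=-dv$, the process $\exp(\ii\lambda W(s)-\lambda^2v(s)/2)$ is a bounded $\QQ$-martingale for every $\lambda\in\R$. As $v(t)=0$, the conditional law of $\tilde Y$ given $\cF_s$ is Gaussian with mean $W(s)$ and variance $v(s)\ge\varepsilon^2(t-s)$.
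\end{proof}

\begin{theorem}\label{loctimeTH}
Assume F1 and either S1 or S2. Almost surely, the occupation measure
$$
\nu(E)=\int_0^1\one_E(F_t(X))\,\one\{\nabla F_t(X)\neq0\}\,dt
$$
is absolutely continuous. In particular, there exist densities $\Lambda^y(t)$ satisfying (\ref{introocc}).
\end{theorem}

\begin{proof}
Note that $\nabla F_t(X)\ne0$ if and only if $H(t)\ne0$. Consider the density of past visits to the current level,
$$
\lambda_n(t)=2^n\int_0^t\one\{|Y(t)-Y(s)|\le2^{-n}\}\,ds.
$$
For $A$ and $\QQ$ as in Lemma \ref{gauss}, conditioning on $\cF_s$ gives
$$
\E^\QQ[\lambda_n(t)\one_A]\le\int_0^t\frac{2\,ds}{\sqrt{2\pi\varepsilon^2(t-s)}}\le\frac2\varepsilon.
$$
So $(\lambda_n(t)\one_A)_{n\ge1}$ is bounded in probability under $\QQ$, and hence under $\PP$. Countably many such events cover $\{H(t)\neq0\}$. Therefore, for almost every $t$,
\begin{equation}\label{tight}
\lim_{K\to\infty}\sup_n\PP\big(H(t)\ne0,\ \lambda_n(t)>K\big)=0.
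\end{equation}
Let $I$ run over the half-open dyadic intervals of length $2^{-n}$. If $Y(t)\in I$, then $\lambda_n(t)\ge2^n\int_0^t\one_I(Y(s))\,ds$. So the set of $t$ with $Y(t)\in I$ and $\lambda_n(t)\le K$ has measure at most $K2^{-n}$. Consequently,
$$
\sum_I\big(\nu(I)-K2^{-n}\big)^+\le\int_0^1\one\{H(t)\neq0,\ \lambda_n(t)>K\}\,dt.
$$
As $n\to\infty$, the left-hand side increases to the total mass of $(\nu-K\,dy)^+$, which is at least the mass of the singular part of $\nu$. We take expectations and let $K\to\infty$. By (\ref{tight}), the singular part vanishes a.s.
\end{proof}

The following consequence is a path-dependent form of the Bouleau--Yor formula.

\begin{corollary}
Under the assumptions of Theorem \ref{dirTH}, let $f:\R\to\R$ be Lipschitz, and let $f'$ be any bounded Borel version of its derivative. Then
$$
f(F_t(X))-f(F_0(X))-\int_0^tf'(F_s(X))\,\nabla F_s(X)\cdot\sigma_s(X)\,dB(s)
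$$
has zero energy.
\end{corollary}

\begin{proof}
A multiple of $f\circ F$ satisfies F1 and F2. Where $\nabla F_t(X)=0$, the derivative of $f\circ F$ is zero as well. At almost every other time, Theorem \ref{loctimeTH} shows that $f$ is differentiable at $F_t(X)$, with derivative $f'(F_t(X))$. Definition \ref{derdef} and F2 then give $\nabla(f\circ F)_t(X)=f'(F_t(X))\nabla F_t(X)$. Apply Theorem \ref{dirTH}.
\end{proof}

\section{The critical H\"older exponent}\label{countersection}

In this section $d=1$, and constants $C$ are absolute. We show that $\beta>1/2$ cannot be weakened to $\beta=1/2$. The volatility will record the phase of a past value $X(a)$ at many scales $\rho$, with amplitude $\sqrt\rho$. Each phase can be estimated from the later path, with a large error. Averaging over the scales produces an approximation of $X(a)$ which is Lipschitz on typical paths and almost flat at small distances.

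\subsection{A volatility which records the past}
Let $m_1$ be a large integer. Given $m_n$, put
$$
\delta_n=4^{-2m_n},\qquad N_n=\delta_n^{-16}.
$$
Let $\mathcal B_n$ be the block of the next $N_n$ positive integers. For $k\in\mathcal B_n$, choose powers of two $\rho_k\le\delta_n$, in such a way that $\rho_{k+1}\le\rho_k^2$ along the whole sequence. Let $\underline\rho_n=\min_{k\in\mathcal B_n}\rho_k$, and choose $m_{n+1}$ with $2^{-m_{n+1}}\le\underline\rho_n$. In particular, $m_{n+1}\ge4m_n$.

Fix a $1$-periodic Lipschitz function $\chi:\R\to\mathbb C$ such that $|\chi|\le1$, $\chi(0)=0$, and $\chi=\ii^l$ on $[\frac{2l+1}{16},\frac{2l+2}{16}]$ for $l=0,1,2,3$. Let $a_n(t)=\delta_n\lfloor t/\delta_n\rfloor$, and define $\sigma>0$ by
\begin{equation}\label{badsigma}
\sigma_t(x)^2=1+\sum_{n\ge1}\sum_{k\in\mathcal B_n}\sqrt{\rho_k}\;\mathrm{Re}\Big(e^{\ii x(a_n(t))/\rho_k}\,\overline{\chi(t/\rho_k)}\Big).
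\end{equation}
The $k$-th term is bounded by $\sqrt{\rho_k}$. It vanishes when $t\in\delta_n\mathbb Z$, so it is $C\rho_k^{-1/2}$-Lipschitz both in $t$ and in $x$. Since $\sum_k\sqrt{\rho_k}\min\{1,r/\rho_k\}\le C\sqrt r$, the functional $\sigma$ is $\frac12$-H\"older for $d_\infty$. Moreover, $\frac12\le\sigma^2\le\frac32$. As $\sigma$ is bounded and continuous, the equation
\begin{equation}\label{badsde}
X(t)=\int_0^t\sigma_s(X)\,dB(s)
\end{equation}
has a weak solution \cite[Section 6.1]{SV}. Let $X$ be any weak solution.

For a dyadic interval $J$, let $\psi_J$ be its $L^2$-normalized Haar function, and put
$$
W_J(x)=\frac{\sqrt{12}}{|J|}\int_Jx(t)\psi_J(t)\,dt.
$$
Integration by parts gives $W_J(X)=\int w_J\,dX$, where $w_J$ is a tent function supported in $J$, with $\int w_J^2=1$ and $|w_J|\le C|J|^{-1/2}$.

Fix $n$ and a \textit{slot} $I=[a,a+\delta]\subset[0,1]$ with $a\in\delta\mathbb Z$. Here $\delta=\delta_n$ and $N=N_n$, and sums in $k$ run over $\mathcal B_n$. The slot consists of $\delta/\rho_k$ periods of $\chi(\cdot/\rho_k)$. Each period contains four distinguished dyadic intervals $J$ of length $\rho_k/16$, on which $\chi(\cdot/\rho_k)$ has the constant values $\chi_J=1,\ii,-1,-\ii$. Let $\mathcal J_k$ be the family of these intervals, and define
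$$
Z_k(x)=\frac{\sqrt{\rho_k}}{2\delta}\sum_{J\in\mathcal J_k}\chi_JW_J(x)^2,\qquad U_k(x)=e^{-\ii x(a)/\rho_k}Z_k(x)-1.
$$
Let $S_m(x)$ be the sum of the first $m$ of the $U_k(x)$. We call a path $x$ \textit{regular on} $I$ if
\begin{equation}\label{regular}
\max_{m\le N}|S_m(x)|\le N^{7/8}\qquad\text{and}\qquad\sum_k\frac{\rho_k}\delta\sum_{J\in\mathcal J_k}W_J(x)^2\le N^{5/4}.
\end{equation}

\begin{lemma}\label{reglemma}
The probability that $X$ is not regular on $I$ is at most $C\delta^{-1}N^{-1/4}$.
\end{lemma}

\begin{proof}
Since $\E W_J(X)^2\le\frac32$, the second condition in (\ref{regular}) fails with probability at most $6N^{-1/4}$.

Over one period of level $k$, the terms of (\ref{badsigma}) with smaller index vary by at most $C\rho_k\rho_{k-1}^{-1/2}\le C\rho_k^{3/4}$. The terms with larger index add up to at most $C\rho_k$. Hence, on each distinguished interval $J$ of this period,
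$$
\sigma(t)^2=\alpha+\sqrt{\rho_k}\,\mathrm{Re}\big(e^{\ii X(a)/\rho_k}\overline{\chi_J}\big)+O(\rho_k^{3/4}),
$$
where $\alpha$ is common to the four intervals. Let $t_J$ be the left endpoint of $J$. It follows that $W_J(X)^2-\sigma(t_J)^2W_J(B)^2$ has $L^2$-norm at most $C\rho_k^{3/4}$. We have $\sum_l\ii^l=0$ and $\sum_l\ii^l\,\mathrm{Re}(z\ii^{-l})=2z$. Therefore, up to an error of $L^2$-norm at most $C\rho_k^{1/4}$,
$$
U_k(X)=e^{-\ii X(a)/\rho_k}\zeta_k,\qquad\zeta_k=\frac{\sqrt{\rho_k}}{2\delta}\sum_{J\in\mathcal J_k}\chi_J\,\sigma(t_J)^2\big(W_J(B)^2-1\big).
$$
Terms belonging to non-overlapping intervals are orthogonal given $\cF_a$. Let $k\le k'$, $J\in\mathcal J_k$, $J'\in\mathcal J_{k'}$ and $J'\subset J$. Given $\cF_{t_{J'}}$, the pair $(W_J(B),W_{J'}(B))$ is Gaussian and its second component is standard normal. Thus
$$
\E_{t_{J'}}\big[(W_J(B)^2-1)(W_{J'}(B)^2-1)\big]=2\Big(\int w_Jw_{J'}\Big)^2\le C\frac{\rho_{k'}}{\rho_k}.
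$$
There are at most $4\delta/\rho_{k'}$ such pairs, so $|\E_a[\zeta_k\overline{\zeta_{k'}}]|\le C\delta^{-1}\sqrt{\rho_{k'}/\rho_k}$. It follows that $\E|U_k(X)|^2\le C/\delta$ and $\E|S_m(X)|^2\le Cm/\delta$.

Split the block into $\sqrt N$ groups of $\sqrt N$ consecutive indices. Then
$$
\E\max_m|S_m|^2\le2\sum_{l=1}^{\sqrt N}\E|S_{l\sqrt N}|^2+2\sum_{\text{groups}}\E\Big(\sum_{k\in\text{group}}|U_k|\Big)^2\le C\delta^{-1}N^{3/2}.
$$
Chebyshev's inequality completes the proof.
\end{proof}

The announced approximation of $x(a)$ is
$$
q_I(x)=x(a)+\frac1N\sum_k\rho_k\,\mathrm{Im}\big(e^{-\ii x(a)/\rho_k}Z_k(x)\big).
$$

\begin{lemma}\label{flatlemma}
Let $x,y$ be regular on $I$, and let $r=\|x-y\|_{a+\delta}$. Then $|q_I(x)-x(a)|\le C\delta$ and $|q_I(x)-q_I(y)|\le Cr$. If $r\le\underline\rho_n$, then $|q_I(x)-q_I(y)|\le CN^{-1/8}r$.
\end{lemma}

\begin{proof}
By (\ref{regular}), $|Z_k(x)|=|1+U_k(x)|\le3N^{7/8}$, which gives the first bound. With $z=y(a)-x(a)$, we write
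\begin{align*}
q_I(y)-q_I(x)=z&+\frac1N\sum_k\rho_k\,\mathrm{Im}\big[(e^{-\ii z/\rho_k}-1)(1+U_k(x))\big]\\
&+\frac1N\sum_k\rho_k\,\mathrm{Im}\big[e^{-\ii y(a)/\rho_k}(Z_k(y)-Z_k(x))\big].
\end{align*}
Bessel's inequality for the Haar system gives $\sum_{k,J}\rho_k^2W_J(x-y)^2\le C\delta r^2$. By the Cauchy--Schwarz inequality and (\ref{regular}),
$$
\sum_k\rho_k|Z_k(y)-Z_k(x)|\le\frac1{2\delta}\sum_{k,J}\rho_k|W_J(x-y)|\,\sqrt{\rho_k}\,|W_J(x+y)|\le CN^{5/8}r.
$$
Let $m$ be the number of $k\in\mathcal B_n$ with $\rho_k\ge|z|$. For these first $m$ indices, $\rho_k(e^{-\ii z/\rho_k}-1)=-\ii z+O(z^2/\rho_k)$. For the other indices this quantity is $O(\rho_k)$. By lacunarity, the $O$-terms add up to $O(|z|)$. So the first sum equals $-z(m+\mathrm{Re}\,S_m(x))+O(N^{7/8}|z|)$. Altogether,
$$
q_I(y)-q_I(x)=\Big(1-\frac mN\Big)z+O(N^{-1/8}r).
$$
If $r\le\underline\rho_n$, then $m=N$.
\end{proof}

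\subsection{A Lipschitz functional without quadratic variation}
We now assemble these approximations. Recall that $F_t(x)=G(x_t)$ satisfies F1 and F2, with $\varpi=0$, whenever $G$ is $1$-Lipschitz.

\begin{theorem}\label{counterTH}
Let $\sigma$ be the uniformly elliptic, $\frac12$-H\"older coefficient (\ref{badsigma}). There exists a Lipschitz function $G:\cC\to\R$ with the following property. For every weak solution $X$ of (\ref{badsde}), the process $Y(t)=G(X_t)$ has neither a quadratic variation nor a covariation with $X$. This holds both in the sense of Section \ref{prelim} and along the uniform dyadic partitions. In particular, $Y$ is neither a Dirichlet process nor a weak Dirichlet process.
\end{theorem}

\begin{proof}
\textit{Step 1: typical paths.} The process $X$ is a Brownian motion run by a clock whose rate lies in $[\frac12,\frac32]$. We use L\'evy's modulus of continuity and the Cs\"org\H{o}--R\'ev\'esz modulus of non-differentiability \cite{CR}. They provide an absolute constant $\lambda$ such that, with probability at least $\frac34$, the path $x=X$ satisfies
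\begin{equation}\label{moduli}
\lambda^{-1}\sqrt{h/\log(2/h)}\le\osc(x;[t,t+h])\le\lambda\sqrt{h\log(2/h)}\quad\text{for all }[t,t+h]\subset[0,1].
\end{equation}
Let $K$ be the set of paths with $x(0)=0$ which satisfy (\ref{moduli}) and are regular on every slot, for every $n$. By Lemma \ref{reglemma},
$$
\PP(X\in K)\ge\tfrac34-C\sum_n\delta_n^{-2}N_n^{-1/4}=\tfrac34-C\sum_n\delta_n^2\ge\tfrac12,
$$
provided $m_1$ is large enough.

\textit{Step 2: the functional on $K$.} For $x\in K$, let $q_nx(u)=q_I(x)$, where $I=[a_n(u),a_n(u)+\delta_n]$. Set $q_nx(u)=x(u)=0$ for $u<0$. For $m_n<j\le2m_n$, define
$$
c_j=\frac{(-1)^{n+1}}{m_n},\qquad A_jx(t)=4^j\int_{4^{-j}}^{2\cdot4^{-j}}q_nx(t-u)\,du.
$$
For all other $j$, put $c_j=0$ and omit the corresponding terms below. Then $|c_j|\le2/j$. The partial sums $\kappa_l=\sum_{j\le l}c_j$ lie in $[0,1]$ and take each of the values $0$ and $1$ infinitely often. Since $4^{-j}\ge\delta_n$, the quantity $A_jx(t)$ involves only slots which end by time $t$.

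By Lemma \ref{flatlemma} and (\ref{moduli}), $|q_nx-x|\le C\sqrt j\,2^{-j}$ for $m_n<j\le2m_n$. Hence
\begin{equation}\label{Aj}
|x(t)-A_jx(t)|\le C\sqrt j\,2^{-j},\qquad|A_jx(t)-A_jx(s)|\le C\sqrt j\,2^j|t-s|.
\end{equation}
We define
$$
F_t(x)=\sum_jc_j\big(x(t)-A_jx(t)\big),\qquad x\in K.
$$
Let $l\ge0$ and $0\le t-s\le4^{-l}$. Using the second bound in (\ref{Aj}) for $j\le l$ and the first for $j>l$, we obtain
\begin{equation}\label{increments}
\big|F_t(x)-F_s(x)-\kappa_l\,(x(t)-x(s))\big|\le C(l+1)^{-1/2}2^{-l}.
\end{equation}

\textit{Step 3: the Lipschitz bound.} For $s<t$, choose $l$ with $4^{-l-1}<t-s\le4^{-l}$. Then (\ref{increments}) and the lower bound in (\ref{moduli}) give
\begin{equation}\label{liptime}
|F_t(x)-F_s(x)|\le C\osc(x;[s,t])\le C\|x_t-x_s\|.
\end{equation}
Next, let $x,y\in K$ and $r=\|x-y\|_t$. We claim that
\begin{equation}\label{lipspace}
|F_t(x)-F_t(y)|\le Cr.
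\end{equation}
This is clear if $r=0$. Otherwise, let $n_0$ be the first $n$ with $\underline\rho_n<r$. We group the terms of $F$ according to $n$, noting that the $|c_j|$ of each group add up to $1$.
\begin{itemize}
\item The groups $n<n_0$ contribute at most $r+C\sum_nN_n^{-1/8}r\le Cr$. Here we use $0\le\kappa_l\le1$ and the last assertion of Lemma \ref{flatlemma}.
\item The group $n_0$ contributes at most $Cr$, by Lemma \ref{flatlemma}.
\item The groups $n>n_0$ contribute at most $C2^{-m_{n_0+1}}\le C\underline\rho_{n_0}\le Cr$, by (\ref{Aj}).
\end{itemize}
This proves (\ref{lipspace}). For $s\le t$ we have $\|x-y\|_s\le\|x_t-y_s\|$ and $\|x_t-x_s\|\le2\|x_t-y_s\|$. So (\ref{liptime}) and (\ref{lipspace}) yield
$$
|F_t(x)-F_s(y)|\le C\|x_t-y_s\|,\qquad x,y\in K.
$$
Thus $G(x_t)=F_t(x)$ is well defined and Lipschitz on $\{x_t:x\in K,\ 0\le t\le1\}$. By McShane's theorem, it extends to a Lipschitz function on $\cC$.

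\textit{Step 4: conclusion.} Consider the uniform partition of mesh $4^{-l}$. By (\ref{increments}), on the event $\{X\in K\}$ the sum of the squared increments of $Y-\kappa_lX$ is at most $C/(l+1)$. Hence, in probability on this event,
$$
\sum(\Delta Y)^2-\kappa_l^2\,[X,X](1)\to0,\qquad\sum\Delta Y\,\Delta X-\kappa_l\,[X,X](1)\to0.
$$
The same argument applies to the integrals defining $[Y,Y]$ and $[Y,X]$, with $h=4^{-l}$. Since $[X,X](1)\ge\frac12$ and $\kappa_l$ takes the values $0$ and $1$ infinitely often, none of these sequences converges in probability. Finally, a Dirichlet process has a quadratic variation along these partitions, and a weak Dirichlet process has a covariation with the martingale $X$. So $Y$ belongs to neither class.
\end{proof}

\end{document}
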